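\documentclass[a4paper,12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,natbib}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{Ambiguous Global Games with\\ Monotone Payoff Differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For global games with maxmin players, Ui (2025) obtains a unique rationalizable strategy and a minmax formula for its cutoff. He assumes that the payoffs to the two actions move in opposite directions, both with the state and with the opponents' actions. We study the standard case, in which only the payoff differential is monotone. His restriction concerning the state can be removed at every noise level. The one concerning actions can be weakened but not removed: a linear-normal game may have no monotone equilibrium at all. Nevertheless, a smooth game with small noise has a unique, possibly non-monotone, equilibrium under a regularity condition, and this condition cannot be dropped. The location of the equilibrium is given by a median formula. We also determine, up to borderline cases, when iterated dominance yields a unique strategy at small noise. It does so for all payoffs if and only if the possible noise distributions are translates of one another.
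\newline\noindent\textit{JEL classification numbers}: C72, D81, D82.
\end{abstract}

\section{Introduction}

Consider a population choosing between two technologies, 0 and 1, on the basis of private signals about their relative merit. Both technologies become more valuable as more people adopt technology 1, but technology 1 gains twice as much. For Bayesian players only the difference matters, so this is an ordinary global game with strategic complementarities.

Now let the players be unsure how the signals are generated, and let them have maxmin expected utility (MEU) preferences \citep{gs}. Suppose that the worst case for technology 1 is that signals are too high and noisy, while the worst case for technology 0 is that they are too low and precise. A slightly higher signal says little about adoption in the first scenario and a great deal in the second. It can therefore raise the value of technology 0 by more than that of technology 1, although it favors technology 1 under every single prior.

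\citet{ui} excludes this situation. He requires the payoff to action 1 to increase, and the payoff to action 0 to decrease, in both the state and the proportion of opponents choosing action 1. His main result (Proposition 2)\footnote{We use the numbering of the June 2024 version, arXiv:2303.12263.} concerns fictitious games, in which each action is evaluated under a fixed prior of its own. If each of them has a unique cutoff, then the MEU game is dominance solvable, and its cutoff is the minmax of theirs. In his Section 5.4, he leaves open the extension to monotone payoff differentials, which is the usual assumption in global games. This paper takes up that problem.

We first strengthen his result at an arbitrary noise level. Given dominance regions, no monotonicity in the state or in the signal is needed, and monotonicity in actions can be weakened to strategic complementarities in the fictitious games (Proposition \ref{p:minmax}). The full extension is false, however. It fails in a linear-normal game with arbitrarily small noise, and it also fails under the stochastic dominance condition that Ui suggests.

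Our main result describes what is true instead (Proposition \ref{p:main}). Take a smooth game with a monotone payoff differential and noise of small size $\nu$. Every equilibrium passes from action 0 to action 1 within an interval of length $O(\nu^2)$. To first order, the position of this interval is determined by the \emph{median} of an explicit function $g$, whereas the minmax formula uses the value $g(0)$. If the median is a regular value of $g$, the equilibrium is unique for all small $\nu$, even if it switches back and forth and iterated dominance does not identify it. Without regularity there may be two equilibria for all small $\nu$ (Proposition \ref{p:two}).

Finally, we give a criterion for dominance solvability at small noise that leaves only borderline cases undecided (Proposition \ref{p:ds}). It shows that ambiguity about the prior or about the bias of signals is harmless. Any ambiguity about the shape or scale of the noise, by contrast, destroys all monotone equilibria for some payoffs.

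Section \ref{s:ex} works out the example above. Section \ref{s:main} contains the general results, and Section \ref{s:app} applies them to classes of payoffs and priors. Section \ref{s:disc} treats two further questions raised by Ui. Proofs are in the appendix.

\subsection{Related literature}

Global games and the contagion argument originate with \citet{cvd}. The uniform, or Laplacian, belief of the marginal player is taken from \citet{ms}. The model, the fictitious games, and the minmax calculation are those of \citet{ui}, and the equilibrium concept is the equilibrium in beliefs of \citet{ku}. \citet{laskar} studies a two-player linear game in which the means of the signals are ambiguous.

Two Bayesian papers are close in spirit. \citet{klm} find non-monotone equilibria caused by congestion. \citet{gp} prove uniqueness of equilibrium in a bank run model without global complementarities; like them, we examine the extreme switching points of an equilibrium. In both papers the payoff differential is not monotone. Here it is monotone, and ambiguity aversion alone is responsible for the loss of complementarities.

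\section{A linear example}\label{s:ex}

Let $l$ be the proportion of opponents choosing action 1, and let
\[
u(1,l,\theta)=\theta/2+2l-1/2,\qquad u(0,l,\theta)=-\theta/2+l .
\]
The payoff differential is $\theta+l-1/2$. The state $\theta$ has the improper uniform prior, and player $i$ observes $x_i=\theta+\nu\varepsilon_i$. Under the prior $\xi\in\Xi=[1,4]$, the $\varepsilon_i$ are independent and normal with mean $m_\xi=10-4\xi$ and variance $1/(4\pi\xi^2)$. This game meets all the assumptions of \citet{ui}, except that $u(0,l,\theta)$ increases in $l$.

Write $s[\kappa]$ for the switching strategy that chooses action 1 exactly at signals above $\kappa$. Against $s[\kappa]$, the expected payoffs at signal $x$ are
\[
\pi^1_\xi(x,\kappa)=\frac{x-\nu m_\xi}{2}+2P-\frac12,\quad
\pi^0_\xi(x,\kappa)=-\frac{x-\nu m_\xi}{2}+P,\quad
P=\Phi\Big(\sqrt{2\pi}\,\xi\,\frac{x-\kappa}{\nu}\Big),
\]
where $\Phi$ is the standard normal distribution function. The equation $\pi^1_{\xi_1}(\kappa,\kappa)=\pi^0_{\xi_0}(\kappa,\kappa)$ has the unique solution $\nu(m_{\xi_0}+m_{\xi_1})/2$, so the minmax formula predicts the cutoff $0$.

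\begin{claim}\label{c:1}
If $\nu<2$, no switching strategy is an equilibrium.
\end{claim}

Indeed, $\min_\xi\pi^1_\xi(x,\kappa)-\min_\xi\pi^0_\xi(x,\kappa)$ equals $\kappa$ at $x=\kappa$, so $s[0]$ is the only candidate. At $x=\kappa=0$, the unique worst cases are $\xi=1$ for action 1 and $\xi=4$ for action 0. The derivative of the difference in $x$ is therefore $1-2/\nu<0$, and players just above the cutoff prefer action 0.

To see what happens instead, put $\kappa=\nu z$ and $x=\kappa+\nu^2y$. The advantage of action 1 is then $\nu(z+g(y))+o(\nu)$, where
\[
g(y)=\min\{2y-3,\,8y+3\}-\min\{y+3,\,4y-3\}=
\begin{cases}
4y+6&\text{if } y\le-1,\\ -2y&\text{if } -1\le y\le2,\\ y-6&\text{if } y\ge2.
\end{cases}
\]
An interval of length $O(\nu^2)$ is much shorter than the noise. To first order, a player cares only about how many of its signals are assigned action 1, and not about which ones. This suggests that in equilibrium the set $\{g>-z\}$ must contain as much mass below $0$ as it omits above $0$. That happens only for $z=18/7$, where the set is $Y=(-15/7,\,9/7)\cup(24/7,\,\infty)$. Propositions \ref{p:main} and \ref{p:ds} turn this reasoning into the following statement.

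\begin{claim}\label{c:2}
For small $\nu$, the equilibrium is unique. Up to a set of measure $o(\nu^2)$, it assigns action 1 to the signals in $\kappa_\nu+\nu^2Y$, where $\kappa_\nu=18\nu/7+o(\nu)$. Both actions survive iterated deletion on an interval of length at least $5\nu$.
\end{claim}

\section{Main results}\label{s:main}

A continuum of players choose actions $a\in\{0,1\}$ and receive payoffs $u(a,l,\theta)$. The payoff differential is $d(l,\theta)=u(1,l,\theta)-u(0,l,\theta)$. Priors are indexed by a compact metric space $\Xi$. Each $\xi$ specifies a density for an opponent's signal given $\theta$, and a posterior density $p_\xi(\theta|x)$. A strategy is a measurable map $\sigma:\R\to[0,1]$ giving the probability of action 1. Put
\[
U^a_\xi(\sigma,x)=\int u(a,E_\xi[\sigma|\theta],\theta)\,p_\xi(\theta|x)\,d\theta,\qquad
D(\sigma,x)=\min_{\xi}U^1_\xi(\sigma,x)-\min_\xi U^0_\xi(\sigma,x),
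\]
and $\pi^a_\xi(x,\kappa)=U^a_\xi(s[\kappa],x)$. These quantities are assumed finite, and minima are read as infima if they are not attained. A superscript $d$ denotes the difference between superscripts $1$ and $0$. Monotonicity is weak unless stated otherwise.

Action 1 is a best response if $D\ge0$, and action 0 if $D\le0$. A strategy is an \emph{equilibrium} if it uses only best responses to itself at almost every signal. Equilibria that agree almost everywhere are identified.

For iterated deletion, let $\A_0(x)=\{0,1\}$. Let $\A_{n+1}(x)$ consist of the actions in $\A_n(x)$ that are best responses at $x$ to some strategy using only actions in $\A_n(\cdot)$, and let $\A(x)=\bigcap_n\A_n(x)$. Every equilibrium survives, after a change on a null set. The game is \emph{dominance solvable with cutoff $\kappa$} if $\A(x)=\{s[\kappa](x)\}$ for all $x\ne\kappa$.\footnote{\citet{ui} uses pure strategies only, which can only delete more. Our results on deletion hold for that version too, since the proof of Proposition \ref{p:ds}(ii) uses pure strategies.}

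The fictitious game $(\xi_0,\xi_1)$ has the payoff difference $U^1_{\xi_1}-U^0_{\xi_0}$. Its cutoffs solve
\begin{equation}\label{e:fict}
\pi^1_{\xi_1}(\kappa,\kappa)-\pi^0_{\xi_0}(\kappa,\kappa)=0 .
\end{equation}
We use the following conditions.
\begin{description}
\item[B1 (Monotone Differential)] $d(l,\theta)$ is increasing in $l$.
\item[B2 (Continuity)] $\pi^a_\xi(x,\kappa)$ is continuous in $(x,\kappa,\xi)\in\R\times[-\infty,\infty]\times\Xi$.
\item[B3 (Dominance Regions)] There are $\underline x<\overline x$ such that, for all $\xi$, $\pi^d_\xi(x,-\infty)<0$ if $x\le\underline x$ and $\pi^d_\xi(x,\infty)>0$ if $x\ge\overline x$.
\end{description}

For comparison, Ui assumes that $u(1,l,\theta)$ and $-u(0,l,\theta)$ are increasing in $l$ (A1) and in $\theta$ (A2), that $p_\xi(\cdot|x)$ increases with $x$ in first-order stochastic dominance (A3), B2 (A4), and a limit dominance condition (A5). These imply B1--B3; B3 is derived in the proof of his Lemma A.

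Under B1--B3 alone, the single-prior games bound the outcome.

\begin{proposition}\label{p:bound}
Assume B1--B3. Let $\underline k$ and $\overline k$ be the least and greatest $\kappa$ such that $\pi^d_\xi(\kappa,\kappa)=0$ for some $\xi$. Then $1\notin\A(x)$ for $x<\underline k$, and $0\notin\A(x)$ for $x>\overline k$.
\end{proposition}

These bounds are attained. Under A1--A5, $\overline k$ is an equilibrium cutoff when $u(0,l,\theta)$ is constant, and $\underline k$ is one when $u(1,l,\theta)$ is constant \citep[Proposition 3]{ui}.

\begin{proposition}\label{p:minmax}
Assume B1--B3 and let $\Xi$ be connected. Suppose that $U^1_{\xi_1}(\sigma,x)-U^0_{\xi_0}(\sigma,x)$ is increasing in $\sigma$ for all $x,\xi_0,\xi_1$. Suppose also that \eqref{e:fict} always has a unique solution $k(\xi_0,\xi_1)$ and that $k$ is bounded. Then the game is dominance solvable with cutoff
\begin{equation}\label{e:minmax}
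\kappa^*=\min_{\xi_0}\max_{\xi_1}k(\xi_0,\xi_1)=\max_{\xi_1}\min_{\xi_0}k(\xi_0,\xi_1).
\end{equation}
\end{proposition}

A1 implies the monotonicity required here. Proposition \ref{p:minmax} thus contains Ui's Proposition 2, and it shows that A2 and A3 are needed there only to provide dominance regions. Section \ref{s:dq} has an example to which it applies although A1 fails.

We now drop every restriction on the monotonicity of the separate payoffs and consider small noise. Signals are $x_i=\theta+\nu\varepsilon_i$. Under $\xi$, the state has a possibly improper density $p_\xi$, the $\varepsilon_i$ are independent with density $q_\xi$, and posteriors follow from Bayes' rule.
\begin{description}
\item[S1 (Payoffs)] $u(a,\cdot,\cdot)$ is $C^1$, and $u,u_l,u_\theta$ are bounded by a polynomial in $|\theta|$. The differential $d$ is increasing in $l$ and $\theta$, and $d(1,\underline\theta)<0<d(0,\overline\theta)$ for some $\underline\theta,\overline\theta$. At the state $\theta^*$ where $\int_0^1d(l,\theta^*)dl=0$, we have $d(1,\theta^*)>d(0,\theta^*)$ and $\beta\equiv\int_0^1d_\theta(l,\theta^*)dl>0$.
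\item[S2 (Densities)] $p_\xi$ and $q_\xi$ are positive and $C^1$. They and their derivatives are jointly continuous in $\xi$ and the argument. Uniformly in $\xi$, $p_\xi$ and $p'_\xi$ have polynomial growth, $q'_\xi$ is bounded, and $|\varepsilon|^nq_\xi(\varepsilon)$ is bounded for each $n\ge0$.
\item[S3 (Tails)] Either A3 holds for every $\nu$, or $(1+|\theta|)\,|p'_\xi(\theta)/p_\xi(\theta)|$ is bounded in $(\xi,\theta)$.
\end{description}
Normal noise with a normal or improper uniform prior satisfies S2 and S3. The set $\Xi$ need not be connected.

Let $Q_\xi$ be the distribution function of $q_\xi$, and let $\lambda_\xi=p'_\xi(\theta^*)/p_\xi(\theta^*)$. The number $\bar u=\int_0^1u(a,l,\theta^*)dl$ is the same for both actions. Put
\[
f_a(l)=u(a,l,\theta^*)-\bar u,\qquad r_a(l)=u_\theta(a,l,\theta^*),\qquad \beta_a=\int_0^1r_a(l)\,dl,
\]
so that $\beta=\beta_1-\beta_0$. Define
\begin{align*}
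b^a_\xi&=-\int\varepsilon\,(r_a+\lambda_\xi f_a)(1-Q_\xi(\varepsilon))\,q_\xi(\varepsilon)\,d\varepsilon,\\
K^a_\xi(e)&=\int f_a'(1-Q_\xi(\varepsilon))\,q_\xi(\varepsilon+e)\,q_\xi(\varepsilon)\,d\varepsilon,\qquad \alpha^a_\xi=K^a_\xi(0).
\end{align*}
Here $b^a_\xi$ is the first-order effect of noise on the payoff of a player at the cutoff. The kernel $K^a_\xi(e)$ is her sensitivity to opponents whose signals exceed hers by $\nu e$. By S1 and S2, $K^d_\xi>0$. The central object is
\begin{equation}\label{e:g}
g(y)=\min_{\xi}\,(b^1_\xi+\alpha^1_\xi y)-\min_\xi\,(b^0_\xi+\alpha^0_\xi y).
\end{equation}

\begin{lemma}\label{l:fict}
Assume S1--S3. For small $\nu$, B1--B3 hold with $\underline x,\overline x$ independent of $\nu$. On $[\underline x,\overline x]$, the left side of \eqref{e:fict} has the sign of $\kappa-k_\nu(\xi_0,\xi_1)$, where
$k_\nu(\xi_0,\xi_1)=\theta^*-\nu(b^1_{\xi_1}-b^0_{\xi_0})/\beta+o(\nu)$ uniformly. Hence the minmax of $k_\nu$ is
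\[
\kappa^*_\nu=\theta^*-\nu g(0)/\beta+o(\nu).
\]
\end{lemma}

With Proposition \ref{p:bound}, this shows that all surviving strategies converge to $s[\theta^*]$ away from $\theta^*$ as $\nu\to0$. The issue is what happens for $\nu>0$.

\begin{lemma}\label{l:med}
For all large $R$, the function $g$ has a unique median under the uniform distribution on $[-R,R]$. This median, denoted by $\gamma$, does not depend on $R$.
\end{lemma}

Call $(\xi_0,\xi_1)$ \emph{active at $y$} if $\xi_a$ minimizes $b^a_\xi+\alpha^a_\xi y$ for both $a$. Call the game \emph{regular} if $\alpha^1_{\xi_1}\neq\alpha^0_{\xi_0}$ whenever $(\xi_0,\xi_1)$ is active at some $y$ with $g(y)=\gamma$.

For finite $\Xi$ this is a generic condition: adding $t(l-1/2)$ to $u(1,l,\theta)$ raises $\alpha^1_\xi$ by $t\int q_\xi^2$, so the game becomes regular for all small $t>0$. For general $\Xi$, regularity fails only if $\gamma$ lies in a null set of critical values of $g$.\footnote{Both minima in \eqref{e:g} are concave and Lipschitz. Outside a countable set both are differentiable, and there $g'(y)=\alpha^1_{\xi_1}-\alpha^0_{\xi_0}$ for every active pair. A Lipschitz function maps the zeros of its derivative to a null set.}

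If $\sigma$ is $0$ at low signals and $1$ at high signals, its \emph{center} $\kappa(\sigma)$ is defined by $\int(\sigma-s[\kappa(\sigma)])\,dx=0$. The following is our main result.

\begin{proposition}\label{p:main}
Assume S1--S3. There is $R>0$ such that the following hold for all small $\nu$.
\begin{itemize}
\item[(i)] An equilibrium exists. Every equilibrium $\sigma$ agrees with $s[\kappa(\sigma)]$ at signals more than $R\nu^2$ away from $\kappa(\sigma)$, and, uniformly over equilibria,
\[
\kappa(\sigma)=\theta^*-\nu\gamma/\beta+o(\nu).
\]
\item[(ii)] If the game is regular, the equilibrium is unique. It is pure and has finitely many switching points. The $L^1$ distance between $y\mapsto\sigma(\kappa(\sigma)+\nu^2y)$ and the indicator of $\{g>\gamma\}$ tends to $0$ with $\nu$.
\item[(iii)] If $y\,(g(y)-g(0))<0$ for some $y$, no switching strategy is an equilibrium.
\end{itemize}
\end{proposition}

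If $g$ is increasing, then $\gamma=g(0)$ and the minmax formula is recovered to first order. In Section \ref{s:ex}, $g(0)=0$ and $\gamma=-18/7$. That game is regular, since the slopes at the three solutions of $g(y)=\gamma$ are $4$, $-2$, and $1$.

The uniqueness in (ii) does not come from complementarities. Rearranging actions within the short transition interval, with the center held fixed, has a very small effect on incentives, and this yields a contraction. The effect can become decisive when $g$ is flat at its median.

\begin{proposition}\label{p:two}
There is a game satisfying S1--S3, with polynomial payoffs, $d(l,\theta)=\theta+l-1/2$, and four priors, that has at least two pure equilibria for every small $\nu$.
\end{proposition}

We return to iterated deletion. Conjectures need not be equilibria, so deviations at distances of order $\nu$ from the cutoff matter as well. For a finite signed measure $\mu$ with compact support, let
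\[
G(\mu)=\min_\xi\Big(b^1_\xi+\int K^1_\xi\,d\mu\Big)-\min_\xi\Big(b^0_\xi+\int K^0_\xi\,d\mu\Big).
\]
Thus $g(y)=G(y\delta_0)$, where $\delta_0$ is the unit mass at $0$. For $w\ge0$, let
\[
\Gamma(w)=\beta^{-1}\sup\big\{G(-\mu)-G(\mu')\ \big|\ \mu\ge0\text{ on }[0,w],\ \mu'\ge0\text{ on }[-w,0]\big\}.
\]
In units of $\nu$, $\Gamma(w)$ is the width of the undecided interval that is justified by doubt about an interval of width $w$.

\begin{proposition}\label{p:ds}
Assume S1--S3.
\begin{itemize}
\item[(i)] Suppose that $\Gamma(w)<w$ for all $w>0$, that $g(-y)<g(0)<g(y)$ for all $y>0$, and that $\alpha^1_{\xi_1}>\alpha^0_{\xi_0}$ for all pairs active at $0$. Then, for small $\nu$, the game is dominance solvable with cutoff $\kappa^*_\nu$.
\item[(ii)] Suppose that $\Gamma(w)>w$ for some $w\ge0$. Then, for small $\nu$, both actions survive on an interval of length greater than $\nu w$.
\end{itemize}
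\end{proposition}

If the hypothesis of (ii) fails, then $\Gamma(w)\le w$ for all $w$, and $\Gamma(0)=0$ gives $g(-y)\le g(0)\le g(y)$ for $y>0$. If only one pair is active at $0$, it follows that $\alpha^1_{\xi_1}\ge\alpha^0_{\xi_0}$. The only cases left undecided therefore involve an equality in these conditions or a tie among the worst cases at $0$. In Section \ref{s:ex}, $\Gamma(5)\ge\Gamma(0)=6$, which completes Claim \ref{c:2}.

\section{Applications to classes of payoffs and priors}\label{s:app}

We first ask which payoffs give dominance solvability whatever the ambiguity. The answer is essentially those that satisfy A1 at the single state $\theta^*$.

\begin{corollary}\label{c:pay}
Let $u$ satisfy S1. If $f_1$ is increasing and $f_0$ is decreasing, then for every $\Xi$ satisfying S2 and S3 the game is dominance solvable for small $\nu$. If this condition fails and $\beta_0f_1\ne\beta_1f_0$, then there is a two-element $\Xi$ satisfying S2 and S3 for which no switching equilibrium exists for small $\nu$.
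\end{corollary}

We next ask which kinds of ambiguity give dominance solvability whatever the payoffs.

\begin{corollary}\label{c:prior}
Let $\Xi$ satisfy S2 and S3. If the densities $q_\xi$ are translates of one another, then for every $u$ satisfying S1 the game is dominance solvable for small $\nu$. Otherwise, there is $u$ satisfying S1 for which no switching equilibrium exists for small $\nu$.
\end{corollary}

In the solvable cases the cutoff is $\kappa_\nu^*$. Ambiguous precision, the leading case in \citet{ui}, falls under the second alternative of Corollary \ref{c:prior}, however narrow the range of precisions.

\section{Discussion}\label{s:disc}

\subsection{Stochastic dominance for sets of beliefs}\label{s:dq}

\citet{dq} extend first-order stochastic dominance $\succeq$ to convex sets of beliefs. In their parallelogram form, $\Lambda'$ dominates $\Lambda$ if for all $P\in\Lambda$ and $P'\in\Lambda'$ there are $\tilde P\in\Lambda$ and $\tilde P'\in\Lambda'$ with $P'\succeq\tilde P$, $\tilde P'\succeq P$, and $P+P'=\tilde P+\tilde P'$. \citet[Section 5.4]{ui} suggests that monotone differentials suffice for complementarities if interim beliefs increase with the signal in this order. As a condition on beliefs about the state, this is not enough.

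Let $u(1,l,\theta)=\theta l+l-1/2$ and $u(0,l,\theta)=\theta(l-1)$, so that $d=\theta+l-1/2$. Take the improper uniform prior, and let the signal error be normal with known variance $\nu^2$ and ambiguous mean $m\in[-M,M]$. The convexified set of posteriors at $x$ consists of the distributions on $[x-M,x+M]$ convolved with $N(0,\nu^2)$. These sets increase with $x$ in the above order: take the pointwise maximum and minimum of the two mixing distribution functions.

Given $x$ and $\sigma$, the joint law of $l$ and $\theta+m$ does not depend on $m$. Hence
\[
U^1_{m_1}(\sigma,x)-U^0_{m_0}(\sigma,x)=x-\frac{m_0+m_1}{2}+(1+m_0-m_1)\Big(E[l|x]-\frac12\Big).
\]
The worst cases are $m_1=M$ and $m_0=-M$, so $D(\sigma,x)=x+(1-2M)(E[l|x]-1/2)$.

If $M\le1/2$, Proposition \ref{p:minmax} applies, although A1 fails. If $M>1/2$, actions are strategic \emph{substitutes}. The only candidate cutoff is then $0$, where $D(s[0],\cdot)$ has slope $1-(2M-1)/(2\sqrt\pi\,\nu)$, so there is no switching equilibrium for small $\nu$. Thus Proposition \ref{p:minmax} covers exactly those $M$ for which its conclusion holds at all noise levels. There is no conflict with Corollary \ref{c:prior}, because the bias here does not shrink with $\nu$.

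\subsection{Smooth ambiguity preferences}

\citet[Section 5.5]{ui} also proposes the study of smooth ambiguity preferences \citep{kmm}. Replace $D$ by $\int[\phi(U^1_\xi)-\phi(U^0_\xi)]\,P(d\xi)$, where $P$ is a probability measure on $\Xi$ and $\phi$ is $C^1$ with $\phi'>0$.

\begin{proposition}\label{p:smooth}
Under S1--S3, this game is dominance solvable for small $\nu$, with cutoff $\theta^*-(\nu/\beta)\int b^d_\xi\,P(d\xi)+o(\nu)$.
\end{proposition}

Monotone differentials therefore suffice for any fixed smooth ambiguity attitude. The non-monotone equilibria at small noise are due to the kinks of MEU preferences.

\section{Conclusion}

With monotone payoff differentials, ambiguity aversion separates uniqueness of equilibrium from monotonicity and from dominance solvability. In regular games with small noise the first survives, while the other two may fail.

The small-noise results use smooth payoffs and, under each prior, a noise distribution common to all players. For regime-change payoffs, heterogeneous noise, and large noise we have only Propositions \ref{p:bound} and \ref{p:minmax}. We have also left the borderline cases of Proposition \ref{p:ds} open.

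\appendix
\setcounter{lemma}{0}
\renewcommand{\thelemma}{\Alph{lemma}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\section{Proof of Propositions \ref{p:bound} and \ref{p:minmax}}

We repeatedly use the inequality
\begin{equation}\label{e:sand}
\inf_\xi U^d_\xi(\sigma,x)\le D(\sigma,x)\le\sup_\xi U^d_\xi(\sigma,x).
\end{equation}
The following form of the contagion argument needs no monotonicity in the signal. It has a symmetric version for action 0.

\begin{lemma}\label{l:cont}
Assume B1--B3. Let $F:\R^2\to\R$ be continuous, with $F(x,\kappa)\ge0$ whenever action 1 is a best response at $x$ to some $\sigma\le s[\kappa]$ a.e. If $F(\kappa,\kappa)<0$ for all $\kappa<\kappa^\circ$, then $1\notin\A(x)$ for all $x<\kappa^\circ$.
\end{lemma}
\begin{proof}
The sequence $\kappa_n=\inf\{x\mid1\in\A_n(x)\}$ is increasing, and $\kappa_1\ge\underline x$ by B1--B3 and \eqref{e:sand}. Suppose that its limit $\kappa$ is less than $\kappa^\circ$. Choose $x_n\in[\kappa_{n+1},\kappa_{n+1}+1/n]$ with $1\in\A_{n+1}(x_n)$. Then $F(x_n,\kappa_n)\ge0$, so $F(\kappa,\kappa)\ge0$, a contradiction.
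\end{proof}

\begin{proof}[Proof of Proposition \ref{p:bound}]
By B1 and B3, $\pi^d_\xi(\kappa,\kappa)$ is negative for $\kappa\le\underline x$ and positive for $\kappa\ge\overline x$. By B2, $\underline k$ and $\overline k$ exist, and $\pi^d_\xi(\kappa,\kappa)<0$ for all $\xi$ if $\kappa<\underline k$. By B1 and \eqref{e:sand}, Lemma \ref{l:cont} applies to $F=\max_\xi\pi^d_\xi$. The other bound is symmetric.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:minmax}]
The first step follows \citet{ui}. Let $F(\kappa,\xi_0,\xi_1)$ be the left side of \eqref{e:fict}. For $\kappa<\min\{\underline x,\inf k\}$, the function $F(\kappa,\cdot,\cdot)$ has no zero on the connected set $\Xi^2$ and is negative on the diagonal, so it is negative. Similarly, it is positive for large $\kappa$. Thus $F$ has the sign of $\kappa-k(\xi_0,\xi_1)$. The function $k$ is bounded and has a closed graph, so it is continuous. Now
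\[
D(s[\kappa],\kappa)=\min_{\xi_1}\max_{\xi_0}F=\max_{\xi_0}\min_{\xi_1}F.
\]
The middle term has the sign of $\kappa-\max_{\xi_1}\min_{\xi_0}k$, and the last has the sign of $\kappa-\min_{\xi_0}\max_{\xi_1}k$. This proves the equality in \eqref{e:minmax}, and shows that $D(s[\kappa],\kappa)$ has the sign of $\kappa-\kappa^*$.

Next, $D=\inf_{\xi_1}\sup_{\xi_0}(U^1_{\xi_1}-U^0_{\xi_0})$ is increasing in $\sigma$. Lemma \ref{l:cont}, applied to $(x,\kappa)\mapsto D(s[\kappa],x)$, deletes action 1 below $\kappa^*$. Symmetrically, action 0 is deleted above $\kappa^*$. Finally, $D(s[\kappa^*],x)\le D(s[x],x)<0$ for $x<\kappa^*$, and the reverse inequalities hold for $x>\kappa^*$. So $s[\kappa^*]$ is an equilibrium and survives.
\end{proof}

\section{Proof of Lemmas \ref{l:fict} and \ref{l:med}}

We first set up estimates that are used in all the remaining proofs. Let $\T$ be the set of measurable $\tau:\R\to[0,1]$ with the weak* topology of $L^\infty$. It is compact and metrizable. Write $H=s[0]$, and let $\|\cdot\|$ be the $L^1$ norm. The \emph{view} of $\sigma$ from $x$ is $\tau(e)=\sigma(x+\nu e)$. In terms of this view, $U^a_\xi(\sigma,x)=W^a_\xi(\tau,x,\nu)$, where
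\begin{gather*}
W^a_\xi(\tau,x,\nu)=\int u(a,\ell(\varepsilon),x-\nu\varepsilon)\,\omega(\varepsilon)\,d\varepsilon,\\
\ell(\varepsilon)=\int\tau(e)\,q_\xi(\varepsilon+e)\,de,\qquad
\omega(\varepsilon)=\frac{p_\xi(x-\nu\varepsilon)\,q_\xi(\varepsilon)}{\int p_\xi(x-\nu\varepsilon')\,q_\xi(\varepsilon')\,d\varepsilon'} .
\end{gather*}
These formulas make sense at $\nu=0$ as well. Let
\[
K^a_\xi(e;\tau,x,\nu)=\int u_l(a,\ell(\varepsilon),x-\nu\varepsilon)\,q_\xi(\varepsilon+e)\,\omega(\varepsilon)\,d\varepsilon .
\]
Differentiating along the segment from $H$ to $\tau$ gives
\begin{equation}\label{e:seg}
W^a_\xi(\tau,x,\nu)-W^a_\xi(H,x,\nu)=\int_0^1\!\!\int K^a_\xi(e;H+t(\tau-H),x,\nu)\,(\tau-H)(e)\,de\,dt .
\end{equation}

The map $(\xi,\varepsilon)\mapsto q_\xi(\varepsilon+\cdot)$ is continuous into $L^1$, so $\ell(\varepsilon)$ is jointly continuous in $(\tau,\xi,\varepsilon)$. By S1, S2, and dominated convergence, $W^a$, $\partial_xW^a$, $\partial_\nu W^a$, and $K^a$ are jointly continuous in all their arguments, including $\xi$. In particular, $D$ is jointly continuous in $(\sigma,x)$ for fixed $\nu>0$.

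For $\tau=H$ we have $\ell=1-Q_\xi$, so $W^a_\xi(H,x,0)=\int_0^1u(a,l,x)dl$. At $(\tau,x,\nu)=(H,\theta^*,0)$, direct differentiation gives
\begin{equation}\label{e:base}
W^a_\xi=\bar u,\qquad \partial_xW^a_\xi=\beta_a,\qquad\partial_\nu W^a_\xi=b^a_\xi,\qquad K^a_\xi(e;H,\theta^*,0)=K^a_\xi(e).
\end{equation}

\begin{lemma}\label{l:est}
Fix $C>0$. Let $x=\theta^*+\nu z$ with $|z|\le C$, and let $\tau=H$ outside $[-2C,2C]$.
\begin{itemize}
\item[(i)] There is $R_0$ such that the following holds for small $\nu$ and all $\xi$. If $\|\tau-H\|\ge R_0\nu$, then $W^d_\xi(\tau,x,\nu)$ is negative when $\tau\le H$ and positive when $\tau\ge H$.
\item[(ii)] For each $R$, uniformly in $\xi$, $z$, and $\tau$ with $\|\tau-H\|\le R\nu$,
\[
W^a_\xi(\tau,x,\nu)=\bar u+\nu(\beta_az+b^a_\xi)+\int K^a_\xi(e)(\tau-H)(e)\,de+o(\nu).
\]
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{e:base} and uniform continuity on compact sets, $W^a_\xi(H,x,\nu)=\bar u+\nu(\beta_az+b^a_\xi)+o(\nu)$. Part (ii) now follows from \eqref{e:seg}.

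For (i), note that $\ell$ is continuous, with limits $1$ and $0$ at $-\infty$ and $\infty$. Also $d_l(\cdot,\theta^*)$ is nonnegative and not identically zero. Hence $K^d_\xi(e;\tau,\theta^*,0)>0$. The admissible triples $(\xi,\tau,e)$ with $|e|\le2C$ form a compact set. So $K^d_\xi(e;\tau,x,\nu)$ is bounded below on it by a positive constant for small $\nu$. Since $W^d_\xi(H,x,\nu)=O(\nu)$, (i) follows from \eqref{e:seg}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:fict}]
B1 is assumed, and B2 follows from the continuity of $W^a$. For B3, take $\underline x=\underline\theta$; the case of $\overline x=\overline\theta$ is symmetric. Under A3, $E_\xi[d(1,\theta)|x]$ is increasing in $x$. At $x=\underline\theta$ it tends to $d(1,\underline\theta)<0$ as $\nu\to0$, uniformly in $\xi$.

Under the other alternative in S3, there is $n$ such that $p_\xi(x-\nu\varepsilon)/p_\xi(x)$ lies between $(1+|\varepsilon|)^{-n}$ and $(1+|\varepsilon|)^{n}$ for all $x$, $\xi$, and $\nu\le1$. For $x\le\underline\theta$, a positive multiple of $E_\xi[d(1,\theta)|x]$ is then at most
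\[
\int\big[d^+(1,\underline\theta-\nu\varepsilon)(1+|\varepsilon|)^{n}-d^-(1,\underline\theta-\nu\varepsilon)(1+|\varepsilon|)^{-n}\big]q_\xi(\varepsilon)\,d\varepsilon,
\]
where $d^\pm$ are the positive and negative parts. This bound is negative for small $\nu$, uniformly in $\xi$.

On $[\underline x,\overline x]$, the left side of \eqref{e:fict} is $\int_0^1d(l,\kappa)dl+O(\nu)$. By S1, it has the sign of $\kappa-\theta^*$ unless $|\kappa-\theta^*|=O(\nu)$. In that range its derivative is $\beta+o(1)>0$. The expansion of $k_\nu$ follows from Lemma \ref{l:est}(ii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:med}]
The value $g(y)$ lies between the minimum and the maximum over $\xi$ of $b^d_\xi+\alpha^d_\xi y$, and $\min_\xi\alpha^d_\xi>0$. Let $I=[\min_\xi b^d_\xi,\max_\xi b^d_\xi]$. A continuous function on an interval has a unique median, because its distribution has connected support. Since $g\ge\min I$ on $[0,R]$ and $g\le\max I$ on $[-R,0]$, the median lies in $I$. For large $R$, we have $g>\max I$ on $[R,\infty)$ and $g<\min I$ on $(-\infty,-R]$. Enlarging $R$ therefore adds equal masses above and below the median.
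\end{proof}

From now on, fix $C$ so that $[\underline k,\overline k]\subset[\theta^*-C\nu,\theta^*+C\nu]$ for small $\nu$, as Lemma \ref{l:fict} allows.

\section{Proof of Proposition \ref{p:main}}

\emph{Step 1: existence.} To $\sigma\in\T$ assign the set of strategies that equal $1$ a.e.\ on $\{D(\sigma,\cdot)>0\}$ and $0$ a.e.\ on $\{D(\sigma,\cdot)<0\}$. This set is nonempty and convex. The correspondence has a closed graph, because $\sigma_n\to\sigma$ implies $D(\sigma_n,\cdot)\to D(\sigma,\cdot)$ pointwise. It has a fixed point by the Kakutani--Fan--Glicksberg theorem.

\medskip\noindent
\emph{Step 2: the transition is short.} Let $\sigma$ be an equilibrium, and put $x^-=\operatorname{ess\,inf}\{x\mid\sigma(x)>0\}$ and $x^+=\operatorname{ess\,sup}\{x\mid\sigma(x)<1\}$. By Proposition \ref{p:bound}, both lie within $C\nu$ of $\theta^*$. By continuity, $D(\sigma,x^-)\ge0\ge D(\sigma,x^+)$. The view from $x^-$ is at most $H$, and the view from $x^+$ is at least $H$. So Lemma \ref{l:est}(i) and \eqref{e:sand} give
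\[
\int_{x^-}^{x^+}(1-\sigma)\,dx<R_0\nu^2,\qquad\int_{x^-}^{x^+}\sigma\,dx<R_0\nu^2 .
\]
Adding these yields $x^+-x^-<2R_0\nu^2$. The center lies in $[x^-,x^+]$.

Fix any $R\ge2R_0$ so large that Lemma \ref{l:med} applies and $g(-y)<\gamma<g(y)$ for $y\ge R$. Every equilibrium then has the form
\begin{equation}\label{e:form}
\sigma(\theta^*+\nu z+\nu^2y)=H(y)+\rho(y),
\end{equation}
where $|z|\le C$, $\rho$ vanishes outside $[-R,R]$, and $\int\rho=0$.

\medskip\noindent
\emph{Step 3: estimates.} For any strategy of the form \eqref{e:form} and $|y|\le R$, put
\[
\Psi^a_\xi(y,z,\rho)=\frac{U^a_\xi(\sigma,\theta^*+\nu z+\nu^2y)-\bar u}{\nu},\qquad
\Psi=\min_\xi\Psi^1_\xi-\min_\xi\Psi^0_\xi=D/\nu .
\]
We claim that, uniformly in all arguments and for some constant $L$,
\begin{gather}
\Psi^a_\xi=\beta_az+b^a_\xi+\alpha^a_\xi y+o(1),\label{e:E1}\\
\partial_z\Psi^a_\xi=\beta_a+o(1),\qquad\partial_y\Psi^a_\xi=\alpha^a_\xi+o(1),\label{e:E2}\\
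|\Psi(y,z,\rho)-\Psi(y,z,\rho')|\le L\nu\|\rho-\rho'\|.\label{e:E3}
\end{gather}
The relevant view is $\tau(e)=(H+\rho)(y+e/\nu)$. The function $\tau-H$ vanishes outside $[-2R\nu,2R\nu]$ and has integral $\nu y$. So Lemma \ref{l:est}(ii), with $C+1$ in place of $C$, gives \eqref{e:E1}. The view does not depend on $z$, so $\partial_z\Psi^a_\xi=\partial_xW^a_\xi=\beta_a+o(1)$. Moreover,
\[
\ell(\varepsilon)=1-Q_\xi(\varepsilon-\nu y)+\nu\int\rho(y')\,q_\xi(\varepsilon-\nu y+\nu y')\,dy' .
\]
Thus $\partial_y\ell(\varepsilon)=\nu q_\xi(\varepsilon)+O(\nu^2)$ uniformly in $\varepsilon$. It follows that $\partial_y\Psi^a_\xi=K^a_\xi(0;\tau,x,\nu)+O(\nu)$, which completes \eqref{e:E2}.

Since $\int\rho=0$, we may subtract $q_\xi(\varepsilon-\nu y)$ from the density in the last integral. Replacing $\rho$ by $\rho'$ therefore changes $\ell$ by at most $\nu^2R\sup|q'_\xi|\,\|\rho-\rho'\|$. This gives \eqref{e:E3}.

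\medskip\noindent
\emph{Step 4: the median, and part (iii).} Take equilibria with $\nu\to0$ and $z\to z^*$. By \eqref{e:E1}, $\Psi\to\beta z^*+g$ uniformly on $[-R,R]$. For each $\eta>0$, we eventually have $H+\rho=1$ a.e.\ on $\{g>-\beta z^*+\eta\}\cap[-R,R]$. Since $\int_{-R}^R(H+\rho)=R$, that set has measure at most $R$. The same holds for $\{g<-\beta z^*-\eta\}\cap[-R,R]$. So $-\beta z^*$ is the median $\gamma$, which proves (i).

If these equilibria are switching strategies, then $\rho=0$. In the limit, $g\le\gamma$ on $[-R,0]$ and $g\ge\gamma$ on $[0,R]$, so $\gamma=g(0)$. As $R$ may be arbitrarily large, (iii) follows.

\medskip\noindent
\emph{Step 5: few players are nearly indifferent.} Assume regularity. We show that there are $\bar\delta,L'>0$ such that, for small $\nu$ and every equilibrium $(z,\rho)$,
\begin{equation}\label{e:dens}
\operatorname{Leb}\{y\in[-R,R]\mid|\Psi(y,z,\rho)|\le\delta\}\le L'\delta\qquad(0\le\delta\le\bar\delta).
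\end{equation}
The pairs active at some solution of $g(y)=\gamma$ form a compact set. Cover it by the interiors of closed rectangles $N^j_0\times N^j_1$, $j=1,\dots,J$. By regularity, we can choose them and $\eta>0$ so that on each rectangle $\alpha^1_{\xi_1}-\alpha^0_{\xi_0}$ is either always at least $2\eta$ or always at most $-2\eta$. Put
\[
\Psi_j=\min_{\xi\in N^j_1}\Psi^1_\xi-\min_{\xi\in N^j_0}\Psi^0_\xi .
\]
If a family of functions has derivatives in an interval, the difference quotients of its minimum lie in that interval. So by \eqref{e:E2}, each $\Psi_j$ is monotone in $y\in[-R,R]$, with difference quotients at least $\eta$ in absolute value.

If $\bar\delta$ and $\nu$ are small and $|\Psi(y,z,\rho)|\le\bar\delta$, then every minimizing pair at $y$ lies in one of the rectangles. Otherwise, a limit using \eqref{e:E1} and Step 4 would give a pair that is active at a solution of $g(y)=\gamma$ and lies in none of their interiors. At such $y$ we therefore have $\Psi=\Psi_j$ for some $j$. This proves \eqref{e:dens} with $L'=2J/\eta$.

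It also shows that $\Psi(\cdot,z,\rho)$ has at most $J$ zeros, so every equilibrium is pure with finitely many switching points. By the same argument $\{g=\gamma\}$ is finite. The $L^1$ convergence in (ii) now follows from Step 4.

\medskip\noindent
\emph{Step 6: uniqueness.} Let $(z,\rho)$ and $(z',\rho')$ be equilibria with $z\ge z'$. Put $\delta=L\nu\|\rho-\rho'\|$, which is at most $2RL\nu\le\bar\delta$ for small $\nu$. By \eqref{e:E2} and \eqref{e:E3},
\begin{equation}\label{e:comp}
\Psi(y,z,\rho)\ge\Psi(y,z',\rho')+\beta(z-z')/2-\delta .
\end{equation}
At almost every $y$ with $\rho(y)<\rho'(y)$, optimality gives $\Psi(y,z,\rho)\le0\le\Psi(y,z',\rho')$. Hence $0\le\Psi(y,z',\rho')\le\delta$ there. Since $\int\rho=\int\rho'$, \eqref{e:dens} yields
\[
\|\rho-\rho'\|=2\int(\rho'-\rho)^+\le2L'\delta=2LL'\nu\,\|\rho-\rho'\| .
\]
For small $\nu$, it follows that $\rho=\rho'$ and $\delta=0$.

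Suppose that $z>z'$. The continuous function $\Psi(\cdot,z',\rho)$ is negative at $-R$ and positive at $R$. It therefore takes values in $(-\beta(z-z')/2,0)$ on a nonempty open set. By \eqref{e:comp}, the two equilibria prescribe different actions on that set, contradicting $\rho=\rho'$. Hence $z=z'$. \qed

\section{Proof of Proposition \ref{p:two}}

We describe a noise distribution by $h(l)=q(Q^{-1}(1-l))$. The function $T(l)=-Q^{-1}(1-l)$ satisfies $T'=1/h$, so $h$ determines $q$ up to translation. Also $q'(\varepsilon)=-h'(l)h(l)$ at $l=1-Q(\varepsilon)$.

Write $t=l-1/2$ and $v(t)=56t^4-22t^2$. Take the improper uniform prior and
\[
u(1,l,\theta)=v(t)+(\theta+t)/2,\qquad u(0,l,\theta)=v(t)-(\theta+t)/2 .
\]
Noise distributions 1 and 2 have mean $50$, with $h_1=1/4-t^2$ and $h_2=(1+t)h_1$. Distributions 3 and 4 are their reflections about zero. They have mean $-50$, with $h_3=h_1$ and $h_4=(1-t)h_1$. All four densities have exponential tails and bounded derivatives of every order. So S1--S3 hold, with $\theta^*=0$.

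Measure signals by $z=x/\nu$. For $w\ge0$, let $\sigma_w$ be the indicator of $(-w,0)\cup(w,\infty)$. We show that $\sigma_0$, and $\sigma_w$ for some $w$ near $300\nu$, are equilibria.

Let $U_i(z)$ be the payoff to action 1 against $\sigma_w$ under prior $i$, and let $m_i=\pm50$ be the mean of the noise. By symmetry, $D(z)=\min_iU_i(z)-\min_iU_i(-z)$, so it suffices to consider $z>0$. For $z>w$, prior $i$ gives action 1 an advantage of at least $\Pr_i(0<\varepsilon-\varepsilon'<z-w)-50\nu$, where $\varepsilon$ and $\varepsilon'$ are independent noise terms. Hence there is a constant $R>301$ such that $D(z)>0$ for all $z\ge R\nu$, $w\le301\nu$, and small $\nu$.

Let $|z|,w\le R\nu$. The function $\sigma_w-H$ has integral $0$ and first moment $-w^2$. Thus $\ell=1-Q+zq-(z^2/2+w^2)q'+O(|z|^3+w^3)$, uniformly in $\varepsilon$. Integration by parts gives $-\int f_1'h_i'h_i\,dl=\frac12\int v''h_i^2\,dl\equiv\chi_i$. Therefore
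\begin{equation}\label{e:taylor}
U_i(z)=\bar u+\nu(z-m_i)/2+\alpha_iz+\chi_i(z^2/2-w^2)+O(|z|^3+w^3),
\end{equation}
and $U_i'(z)=\alpha_i+O(\nu)$, where $\alpha_i=\int(1/2+v')h_i\,dl$. The integrals of $h_1$, $t^2h_1$, $t^4h_1$, $t^2h_1^2$, and $t^4h_1^2$ are $1/6$, $1/120$, $1/1120$, $1/840$, and $1/10080$. They give
\[
\alpha_1=\alpha_3=\tfrac1{12},\qquad\alpha_2=-\tfrac1{12},\qquad\alpha_4=\tfrac14,\qquad\chi_2-\chi_1=\tfrac1{140}.
\]

Let $0<z\le R\nu$ and $V=\min\{U_1,U_2\}$. We have $U_3=U_1+50\nu$, and $U_4(z)>U_1(z)$ by \eqref{e:taylor}. So $D=\max\{D_1,D_2\}$, where
\[
D_1(z)=V(z)-V(-z),\qquad D_2(z)=V(z)-U_4(-z)=z/6-50\nu+O(\nu^2).
\]
The function $D_2$ is strictly increasing, since its slopes are at least $1/6-O(\nu)$. Also
\begin{equation}\label{e:flat}
U_2(z)-U_1(-z)=\nu z+(z^2/2-w^2)/140+O(z^3+w^3).
\end{equation}

For $w=0$, the expression \eqref{e:flat} is positive, and so is $U_1(z)-U_1(-z)$. Hence $D\ge D_1>0$, and $\sigma_0$ is an equilibrium.

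By the intermediate value theorem, there is $w=300\nu+O(\nu^2)$ such that $D_2(w)=0$ against $\sigma_w$. Then $D>0$ for $z>w$, and $D_2<0$ on $(0,w)$. On $(0,w)$ we have $U_2(z)-U_2(-z)<0$, while \eqref{e:flat} is at most $(300-300^2/280)\nu^2+O(\nu^3)<0$. Hence $D_1<0$ on $(0,w)$ too, and $\sigma_w$ is a second equilibrium. \qed

\section{Proof of Propositions \ref{p:ds} and \ref{p:smooth}}

Let $x^-=\inf\{x\mid1\in\A(x)\}$ and $x^+=\sup\{x\mid0\in\A(x)\}$. An equilibrium survives, so $x^-\le x^+$. Both lie within $C\nu$ of $\theta^*$ by Proposition \ref{p:bound}.

\begin{lemma}\label{l:ends}
There are strategies $\sigma^-,\sigma^+$, lying a.e.\ between $s[x^+]$ and $s[x^-]$, with $D(\sigma^-,x^-)\ge0\ge D(\sigma^+,x^+)$. Their views $\tau^\pm$ from $x^\pm$ satisfy $\tau^-\le H\le\tau^+$ and $\|\tau^\pm-H\|<R_0\nu$.
\end{lemma}
\begin{proof}
If $1\in\A(x)$, there are strategies $\sigma_n$ using only $\A_n(\cdot)$ with $D(\sigma_n,x)\ge0$. They tend pointwise to $0$ below $x^-$ and to $1$ above $x^+$. A weak* limit point $\sigma$ therefore lies between $s[x^+]$ and $s[x^-]$ and satisfies $D(\sigma,x)\ge0$. Let $x$ tend to $x^-$ through such signals, and take another limit point to obtain $\sigma^-$. The construction of $\sigma^+$ is symmetric. The norm bound follows from Lemma \ref{l:est}(i) and \eqref{e:sand}.
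\end{proof}

\begin{proof}[Proof of Proposition \ref{p:ds}]
(i) It suffices to show that every sequence $\nu\to0$ has a subsequence along which $x^-=x^+=\kappa^*_\nu$. Choose the subsequence so that $(x^\pm-\theta^*)/\nu\to z^\pm$ and the measures $\nu^{-1}|\tau^\pm-H|\,de$ converge weakly to $\mu^\pm$. Put $w=z^+-z^-$. Then $\mu^-$ is carried by $[0,w]$, and $\mu^+$ by $[-w,0]$. Lemmas \ref{l:est}(ii) and \ref{l:ends} give
\[
\beta z^-+G(-\mu^-)\ge0\ge\beta z^++G(\mu^+).
\]
Hence $w\le\Gamma(w)$, so $w=0$. Then $\mu^\pm=y^\pm\delta_0$ with $y^\pm\ge0$ and $g(-y^-)\ge g(y^+)$. This forces $y^\pm=0$, so $\|\tau^\pm-H\|=o(\nu)$.

Let $\xi_1$ minimize $W^1_\xi(H,x^-,\nu)$, and let $\xi_0$ minimize $W^0_\xi(\tau^-,x^-,\nu)$. By Lemma \ref{l:est}(ii), every limit point of $(\xi_0,\xi_1)$ is active at $0$. The support of $\tau^--H$ shrinks to $0$. So \eqref{e:seg} gives, with $(x^-,\nu)$ suppressed,
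\begin{align*}
D(\sigma^-,x^-)-D(s[x^-],x^-)&\le[W^1_{\xi_1}(\tau^-)-W^1_{\xi_1}(H)]-[W^0_{\xi_0}(\tau^-)-W^0_{\xi_0}(H)]\\
&=-(\alpha^1_{\xi_1}-\alpha^0_{\xi_0}+o(1))\,\|\tau^--H\|\le0 .
\end{align*}
Thus $D(s[x^-],x^-)\ge0$, and symmetrically $D(s[x^+],x^+)\le0$. By Lemma \ref{l:fict} and the first step of the proof of Proposition \ref{p:minmax}, $D(s[\kappa],\kappa)$ has the sign of $\kappa-\kappa^*_\nu$ on $[\underline x,\overline x]$. Therefore $x^+\le\kappa^*_\nu\le x^-$, as required.

(ii) Since $\Gamma(w)>w$, there are measures $\mu\ge0$ on $[0,w]$ and $\mu'\ge0$ on $[-w,0]$, and numbers $z^\pm$, such that
\[
z^+-z^->w,\qquad\beta z^-+G(-\mu)>0>\beta z^++G(\mu').
\]
Fix $w'\in(w,z^+-z^-)$. By approximation, we may assume instead that $\mu$ and $\mu'$ have bounded densities on $[0,w']$ and $[-w',0]$. Enlarge $C$ so that $|z^\pm|\le C$, and take the corresponding $R_0$. Put $\kappa^\pm=\theta^*+\nu z^\pm$. Let $\Sigma$ be the set of pure strategies equal to $0$ below $\kappa^-$ and $1$ above $\kappa^+$. It suffices to show that each action allowed by $\Sigma$ is a best response to a member of $\Sigma$. We treat action 1 at $x\ge\kappa^-$; action 0 is symmetric.

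If $x>\theta^*+C\nu$, then $\pi^d_\xi(x,\kappa^-)\ge\pi^d_\xi(x,x)>0$ for all $\xi$. If $\kappa^-+R_0\nu^2\le x\le\theta^*+C\nu$, then $\pi^d_\xi(x,\kappa^-)>0$ for all $\xi$ by Lemma \ref{l:est}(i). In both cases, action 1 is a best response to $s[\kappa^-]$.

Finally, let $\kappa^-\le x<\kappa^-+R_0\nu^2$. Divide $[0,w']$ into intervals $I$ of length at most $\nu$. Choose in each a subinterval of length $\nu\mu(I)$, and let $E$ be their union. For small $\nu$, the strategy $\sigma$ whose view from $x$ is $H-1_E$ belongs to $\Sigma$. Since $\nu^{-1}1_E\,de\to\mu$ weakly, Lemma \ref{l:est}(ii) gives $D(\sigma,x)/\nu\to\beta z^-+G(-\mu)>0$, uniformly in such $x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:smooth}]
The new $D$ is continuous. It is positive if all $U^d_\xi$ are positive, and negative if all are negative. Proposition \ref{p:bound}, the existence of equilibrium, and Lemma \ref{l:ends} use nothing else about $D$, so they remain valid.

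Along the segments from $H$ to $\tau^\pm$, the derivative of $D$ with respect to the view has the kernel
\[
\int\big[\phi'(W^1_\xi)K^1_\xi(e;\cdot)-\phi'(W^0_\xi)K^0_\xi(e;\cdot)\big]P(d\xi)=\phi'(\bar u)\int K^d_\xi(e)\,P(d\xi)+o(1).
\]
For small $\nu$, this is positive for all $|e|\le2C$. Hence $D(s[x^-],x^-)\ge0\ge D(s[x^+],x^+)$. Within $C\nu$ of $\theta^*$, the derivative of $\kappa\mapsto D(s[\kappa],\kappa)$ is $\phi'(\bar u)\beta+o(1)>0$. So $x^-=x^+$ is the zero of this function, and Lemma \ref{l:est}(ii) gives its expansion.
\end{proof}

\section{Proof of Corollaries \ref{c:pay} and \ref{c:prior}}

Let $h_\xi$ and $T_\xi$ be as in the proof of Proposition \ref{p:two}, and let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(0,1)$. A change of variables gives
\[
b^a_\xi=\langle r_a+\lambda_\xi f_a,T_\xi\rangle,\qquad\alpha^a_\xi=\langle f'_a,h_\xi\rangle .
\]

\begin{proof}[Proof of Corollary \ref{c:pay}]
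If $f_1'\ge0\ge f_0'$, then $G$ is increasing in $\mu$, so $\Gamma=0$. One of $f_0',f_1'$ is not identically zero, so $\alpha^1_{\xi_1}>\alpha^0_{\xi_0}$ for all pairs. Thus $g$ is strictly increasing, and Proposition \ref{p:ds}(i) applies.

For the converse, suppose that $f_0'(l_0)>0$ for some $l_0\in(0,1)$. The case $f_1'(l_0)<0$ is symmetric. We use noise distributions for which $h$ is $l(1-l)$ plus a smooth nonnegative bump supported in $(0,1)$, together with their translates and rescalings. We use smooth priors with Cauchy tails, for which $\lambda$ can be any number. These satisfy S2 and S3.

Choose $\xi_0$ with a tall bump near $l_0$, so that $\alpha^0_{\xi_0}>0$. Next, let $F(l)=\int_0^l(\beta_0f_1-\beta_1f_0)$. This function vanishes at $0$ and $1$ but not identically, and $\langle\beta_0f_1-\beta_1f_0,T\rangle=-\int F/h$. Choose $h$ so that this is nonzero. Then the vectors $(\beta_1,\beta_0)$ and $(\langle f_1,T\rangle,\langle f_0,T\rangle)$ are linearly independent. Translating the noise moves $(b^1,b^0)$ along the first, and changing $\lambda$ moves it along the second. So we can arrange that $(b^1,b^0)=(-1,1)$.

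Obtain $\xi_1$ by multiplying this noise by $N$. Then $(b^1_{\xi_1},b^0_{\xi_1})=(-N,N)$ and $\alpha^1_{\xi_1}=O(1/N)$. For large $N$, only $(\xi_0,\xi_1)$ is active at $0$, and $g'(0)=\alpha^1_{\xi_1}-\alpha^0_{\xi_0}<0$. Proposition \ref{p:main}(iii) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:prior}]
For translates, $K^a_\xi$ does not depend on $\xi$. Then $G(\mu)=g(0)+\int K^d\,d\mu$ with $K^d>0$, and Proposition \ref{p:ds}(i) applies.

Otherwise, the $h_\xi$ are not all equal. Choose a smooth $f$ for which $\alpha_\xi=\langle f',h_\xi\rangle$ is not constant. For $r\in L^2(0,1)$, let
\[
\varphi_r(y)=\min_\xi\,(\langle r,T_\xi\rangle+\alpha_\xi y).
\]
By S2, $\xi\mapsto T_\xi$ is continuous into $L^2$. Let $T^*$ have the largest norm among the $T_\xi$. Every minimizer of $\langle-T^*,T_\xi\rangle$ has $T_\xi=T^*$, and hence the same $\alpha_\xi$. So $\varphi_{-T^*}$ is differentiable at $0$, whereas $\varphi_0$ has a kink there. Thus $\varphi_r-\varphi_0$ is nonconstant for $r=-T^*$, and also for some nearby smooth $r$.

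Compare $r$ and $0$ with a constant function exceeding both. One of the two comparisons gives smooth functions $\hat r_1>\hat r_0$ for which $\psi=\varphi_{\hat r_1}-\varphi_{\hat r_0}$ is nonconstant. Replacing $f$ by $-f$ replaces $\psi(y)$ by $\psi(-y)$. We may therefore assume that $y_0(\psi(y_0)-\psi(0))<0$ for some $y_0$. Define
\begin{align*}
u(0,l,\theta)&=f(l)+N\theta\,\hat r_0(l),\\
d(l,\theta)&=(l-1/2)/N+N^{-2}\tanh(N^3\theta)\,(\hat r_1-\hat r_0)(l)+\theta^3 .
\end{align*}
For large $N$, S1 holds with $\theta^*=0$ and $r_a=N\hat r_a$. Moreover, $b^a_\xi=N\langle\hat r_a,T_\xi\rangle+O(1)$ and $\alpha^a_\xi=\alpha_\xi+O(1/N)$. Hence $g(Ny)/N\to\psi(y)$, and Proposition \ref{p:main}(iii) applies at $Ny_0$ for large $N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Carlsson and van Damme(1993)]{cvd}
Carlsson, H., van Damme, E., 1993. Global games and equilibrium selection. Econometrica 61, 989--1018.

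\bibitem[Dziewulski and Quah(2024)]{dq}
Dziewulski, P., Quah, J. K.-H., 2024. Comparative statics with linear objectives: normality, complementarity, and ranking multi-prior beliefs. Econometrica 92, 167--200.

\bibitem[Gilboa and Schmeidler(1989)]{gs}
Gilboa, I., Schmeidler, D., 1989. Maxmin expected utility with non-unique prior. J. Math. Econ. 18, 141--153.

\bibitem[Goldstein and Pauzner(2005)]{gp}
Goldstein, I., Pauzner, A., 2005. Demand-deposit contracts and the probability of bank runs. J. Finance 60, 1293--1327.

\bibitem[Kajii and Ui(2005)]{ku}
Kajii, A., Ui, T., 2005. Incomplete information games with multiple priors. Japanese Econ. Rev. 56, 332--351.

\bibitem[Karp et al.(2007)]{klm}
Karp, L., Lee, I. H., Mason, R., 2007. A global game with strategic substitutes and complements. Games Econ. Behav. 60, 155--175.

\bibitem[Klibanoff et al.(2005)]{kmm}
Klibanoff, P., Marinacci, M., Mukerji, S., 2005. A smooth model of decision making under ambiguity. Econometrica 73, 1849--1892.

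\bibitem[Laskar(2014)]{laskar}
Laskar, D., 2014. Ambiguity and perceived coordination in a global game. Econ. Letters 122, 317--320.

\bibitem[Morris and Shin(2003)]{ms}
Morris, S., Shin, H. S., 2003. Global games: theory and applications. In: Dewatripont, M., Hansen, L., Turnovsky, S. (Eds.), Advances in Economics and Econometrics: Eighth World Congress. Cambridge Univ. Press, pp. 56--114.

\bibitem[Ui(2025)]{ui}
Ui, T., 2025. Strategic ambiguity in global games. Games Econ. Behav. 149, 65--81. arXiv:2303.12263.

\end{thebibliography}
\end{document}
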